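\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{comment}{Comment}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lippi}{\operatorname{Lip}_{+}^{\operatorname{inj}}}

\begin{document}
\title{Minimal distortion of confined surfaces\\ via the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shachar found the sharp lower bound on the distortion of an embedding between Riemannian surfaces in terms of the area of its image, and determined the maps that attain it. We give a short proof of this theorem, for all exponents $p\ge2$ and with all equality cases. The original argument solves a pointwise minimization problem and then analyzes Jensen's inequality for a piecewise-defined function. We replace both steps by one use of the triangle inequality in $L^2$. As a by-product, we obtain a stability estimate for homotheties on arbitrary surfaces.
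\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Setting}

Throughout, $(\M,\g)$ and $(\N,\h)$ are smooth Riemannian surfaces that are compact, connected and oriented. Lipschitz boundaries are allowed. The area of a set $X$ is written $V_X$, and $\fint_\M$ is the average with respect to area.

A map $\phi:\M\to\N$ belongs to $\Lippi(\M,\N)$ if it is Lipschitz, its Jacobian $J\phi=\det d\phi$ is non-negative a.e., and almost every point of $\N$ has at most one preimage. Its distortion is measured by
\[
E_p(\phi)=\fint_\M \dist^p(d\phi,\SO_2).
\]
Here $d\phi$ is viewed as a $2\times2$ matrix in positively oriented orthonormal frames, and the distance is taken in the Frobenius norm. The choice of frames is immaterial. Singular values are denoted by $\sigma_1\le\sigma_2$.

A \emph{homothety} is a map with $\phi^*\h=\lambda^2\g$ for a constant $\lambda>0$. For $\phi\in\Lippi(\M,\N)$ this amounts to
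\[
\sigma_1(d\phi)=\sigma_2(d\phi)=\lambda\quad\text{a.e.}
\]
As in \cite{Sha}, it is enough to ask for this almost everywhere. Indeed, a Lipschitz map whose differential is a.e.\ an orientation-preserving isometry is a smooth isometric immersion \cite[Theorem 1.1]{KMS}, and this applies with the metric $\lambda^2\g$ on $\M$.

\subsection{The energy bound and its equality cases}

Define
\[
K=\{A : \det A\ge0,\ \sigma_1(A)+\sigma_2(A)=1\},
\qquad
K_s=\{A\in K:\det A=s\},
\]
and
\[
F(s)=
\begin{cases}
1-2s, & 0\le s\le 1/4,\\
2(\sqrt s-1)^2, & s\ge 1/4.
\end{cases}
\]
The purpose of this paper is a simpler proof of the main theorem of \cite{Sha}.

\begin{theorem}[{Shachar \cite[Theorem 1.1]{Sha}}]
\label{thm:main}
Let $p\ge2$, let $\phi\in\Lippi(\M,\N)$, and put $s=V_{\phi(\M)}/V_\M$. Then
\[
E_p(\phi)\ge F^{p/2}(s).
\]
The maps for which equality holds are exactly the following:
\begin{enumerate}
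\item for $s\ge1/4$, the homotheties;
\item for $s\le1/4$ and $p=2$, those with $d\phi\in K$ a.e.;
\item for $s\le1/4$ and $p>2$, those with $d\phi\in K_s$ a.e.
\end{enumerate}
\end{theorem}

The idea is to treat $u=\sigma_1(d\phi)+\sigma_2(d\phi)$ as a single vector in $L^2(\M)$, with the area normalized to one. The energy $E_2$ equals $1-2s$ plus the squared distance from $u$ to the constant function $1$. The area constraint keeps $u$ out of the open ball of radius $2\sqrt s$ about the origin. The transition at $s=1/4$ occurs when this ball reaches the unit vector $1$.

\subsection{Rigidity}

The formula for the energy in terms of $u$ also controls approximate minimizers. The next two statements are not needed for Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:stability}
Suppose that $V_\N/V_\M=\lambda^2$ with $1/2<\lambda\le1$. Then every $\phi\in\Lippi(\M,\N)$ satisfies
\[
\frac{2\lambda-1}{\lambda}\fint_\M\dist^2(d\phi,\lambda\SO_2)\le E_2(\phi)-F(\lambda^2).
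\]
\end{theorem}

\begin{corollary}
\label{cor:convergence}
Suppose in addition that $\partial\M$ and $\partial\N$ are $C^1$ (possibly empty). Let $p\ge2$, and let $\phi_n\in\Lippi(\M,\N)$ satisfy $E_p(\phi_n)\to F^{p/2}(\lambda^2)$. Then a subsequence converges strongly in $W^{1,p}$ to a smooth homothety with factor $\lambda$. If $\phi_n(\partial\M)\subset\partial\N$ for all $n$, the limit is bijective.
\end{corollary}

Convergence to a homothety is proved in \cite[Theorem 1.8]{Sha} for $p=2$ and planar Lipschitz domains. Curved surfaces and exponents $p>2$ are left open there.

\paragraph{Related works}
The closest work is \cite{Sha}, which contains the only earlier proof of Theorem~\ref{thm:main} known to us. The two proofs are compared in Section~\ref{sec:discussion}.

The algebraic identity \eqref{eq:pointwise} from which we start is not new. It appears in \cite[Appendix B]{Sha}, where it serves the regime $s\le1/4$, and for $p=2$ our treatment of that regime is essentially the one in \cite[Section 3.2]{Sha}. Martin et al.\ \cite{MGK} use the same identity to rederive \v{S}ilhav\'y's formula \cite{Sil} for the quasiconvex envelope of $\dist^2(\cdot,\SO_2)$. What we add is that, once integrated, the identity settles the regime $s\ge1/4$ as well.

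For $p=2$, our argument amounts to finding the points of the set $\{(a,b)\in L^2\times L^2:\langle a,b\rangle=s\}$ nearest to $(1,1)$. Bauschke, Lal and Wang \cite{BLW}, motivated by machine learning, computed projections onto such sets in any Hilbert space. They prove existence using the Cauchy--Schwarz inequality, and then compare the solutions of the Lagrange multiplier equations. The same threshold appears in their Theorem 4.1(iii). None of these results is used below.

\paragraph{Structure of this paper}
Section~\ref{sec:bound} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:quant} proves Theorem~\ref{thm:stability} and Corollary~\ref{cor:convergence}. Section~\ref{sec:discussion} describes what has been simplified, and the limits of the method.

\section{The volume bound}
\label{sec:bound}

\subsection{Pointwise identity}

Let $\det A\ge0$. In suitable positively oriented orthonormal bases, $A=\operatorname{diag}(\sigma_1,\sigma_2)$. Its squared distance from the rotation by an angle $\theta$ is
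\[
\sigma_1^2+\sigma_2^2+2-2(\sigma_1+\sigma_2)\cos\theta,
\]
which is least at $\theta=0$. Since $\det A=\sigma_1\sigma_2$, completing the square gives
\begin{equation}
\label{eq:pointwise}
\dist^2(A,\SO_2)=1-2\det A+(\sigma_1+\sigma_2-1)^2.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

Write $\sigma_i=\sigma_i(d\phi)$, $u=\sigma_1+\sigma_2$, and $\|f\|=(\fint_\M f^2)^{1/2}$, so that $\|1\|=1$. The area formula for Lipschitz maps, $\int_\M|J\phi|=\int_\N\#\phi^{-1}(q)\,dq$, gives $\fint_\M J\phi=s$. The average of \eqref{eq:pointwise} is therefore
\begin{equation}
\label{eq:energy}
E_2(\phi)=1-2s+\|u-1\|^2.
\end{equation}

\medskip\noindent
\emph{The case $p=2$, $s\le1/4$.}
By \eqref{eq:energy}, $E_2(\phi)\ge1-2s=F(s)$. Equality means that $u=1$ a.e., that is, $d\phi\in K$ a.e.

\medskip\noindent
\emph{The case $p=2$, $s\ge1/4$.}
Averaging $u^2=4J\phi+(\sigma_2-\sigma_1)^2$ shows that $\|u\|\ge2\sqrt s$, with equality exactly when $\sigma_1=\sigma_2$ a.e. By the triangle inequality,
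\begin{equation}
\label{eq:triangle}
\|u-1\|\ \stackrel{(1)}{\ge}\ \|u\|-1\ \stackrel{(2)}{\ge}\ 2\sqrt s-1\ \ge\ 0.
\end{equation}
Hence, by \eqref{eq:energy},
\[
E_2(\phi)\ge1-2s+(2\sqrt s-1)^2=2(\sqrt s-1)^2=F(s).
\]
If equality holds here, it holds in both $(1)$ and $(2)$. Equality in $(1)$ makes $u-1$ a multiple of $1$ in $L^2$, so $u$ is constant a.e. Equality in $(2)$ then gives $\sigma_1=\sigma_2=\sqrt s$ a.e., so $\phi$ is a homothety. Conversely, a homothety has $J\phi=s$ and $u=2\sqrt s$, so it attains the bound by \eqref{eq:energy}.

\medskip\noindent
\emph{The case $p>2$.}
By H\"older's inequality and the cases above,
\[
E_p(\phi)\ge E_2(\phi)^{p/2}\ge F^{p/2}(s).
\]
Equality holds throughout if and only if $\dist(d\phi,\SO_2)$ is constant a.e.\ and $\phi$ attains the bound for $p=2$. For a homothety the distance is always constant. If $d\phi\in K$ a.e., then $\dist^2(d\phi,\SO_2)=1-2J\phi$ by \eqref{eq:pointwise}. This is constant exactly when $J\phi$ equals its average $s$, that is, when $d\phi\in K_s$ a.e. \qed

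\begin{comment}
Injectivity served only to identify $\fint_\M J\phi$ with the ratio of areas. With $s=\fint_\M J\phi$, the proof applies to every Lipschitz map with $J\phi\ge0$ a.e., which recovers \cite[Theorem 2.2]{Sha}.
\end{comment}

\section{Quantitative analysis}
\label{sec:quant}

\subsection{Proof of Theorem~\ref{thm:stability}}

Keep the notation above, and put $v=\sigma_2-\sigma_1$. Minimizing over rotations as in Section~2.1 gives
\begin{equation}
\label{eq:scaled}
\dist^2(d\phi,\lambda\SO_2)=(\sigma_1-\lambda)^2+(\sigma_2-\lambda)^2
=\tfrac12\big((u-2\lambda)^2+v^2\big).
\end{equation}
We also have
\[
2\lambda\big(\dist^2(d\phi,\SO_2)-F(\lambda^2)\big)
=(u-2\lambda)^2+(2\lambda-1)v^2+4(1-\lambda)(\lambda^2-J\phi).
\]
Indeed, by \eqref{eq:pointwise} and $v^2=u^2-4J\phi$, both sides equal
\[
2\lambda\,(u^2-2u-2J\phi+4\lambda-2\lambda^2).
\]
Since $0<2\lambda-1\le1$, equation \eqref{eq:scaled} shows that
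\[
(u-2\lambda)^2+(2\lambda-1)v^2\ge2(2\lambda-1)\dist^2(d\phi,\lambda\SO_2).
\]
The remaining term has average $4(1-\lambda)(\lambda^2-s)$, which is non-negative because $\phi(\M)\subset\N$. Averaging and dividing by $2\lambda$ finishes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:convergence}}

We use the Riemannian version of Reshetnyak's theorem, due to Kupferman, Maor and Shachar \cite[Theorem 1.4]{KMS}:

\begin{quote}\itshape
Let $X,Y$ be compact, connected, oriented Riemannian manifolds of the same dimension $d$, with $C^1$ (possibly empty) boundaries, and let $1\le p<\infty$. If $f_n\in W^{1,p}(X;Y)$ and $\dist(df_n,\SO_d)\to0$ in $L^p$, then a subsequence converges strongly in $W^{1,p}$ to a smooth isometric immersion. If also $f_n(\partial X)\subset\partial Y$ and $X,Y$ have equal volumes, the limit is an isometry of $X$ onto $Y$.
\end{quote}

Set
\[
d_n=\dist(d\phi_n,\lambda\SO_2),\qquad
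w_n=\dist(d\phi_n,\SO_2),\qquad
c=\sqrt2\,(1-\lambda).
\]
These are the side lengths of the planar triangle with vertices $(\sigma_1(d\phi_n),\sigma_2(d\phi_n))$, $(\lambda,\lambda)$ and $(1,1)$. Thus $|w_n-c|\le d_n\le w_n+c$.

By assumption $\fint_\M w_n^p\to c^p$, so $E_2(\phi_n)\le E_p(\phi_n)^{2/p}\to F(\lambda^2)$. Theorem~\ref{thm:stability} gives $d_n\to0$ in $L^2$. Along a subsequence, $d_n\to0$ a.e., and hence $w_n\to c$ a.e. Fatou's lemma, applied to the non-negative functions $2^p(w_n^p+c^p)-d_n^p$, yields
\[
2^{p+1}c^p\le2^{p+1}c^p-\limsup_{n\to\infty}\fint_\M d_n^p.
\]
So $d_n\to0$ in $L^p$ along this subsequence.

Now take $X=(\M,\lambda^2\g)$ and $Y=(\N,\h)$, which have equal areas. In these metrics the distance of $d\phi_n$ from $\SO_2$ is $d_n/\lambda$. The quoted theorem gives both assertions. \qed

\section{Discussion}
\label{sec:discussion}

\paragraph{Comparison with the original proof}
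Besides the area formula, the proof of Theorem~\ref{thm:main} in \cite{Sha} has four ingredients:
\begin{enumerate}
\item the pointwise bound $\dist^2(A,\SO_2)\ge F(\det A)$, with its equality cases in both regimes (Lemma 2.1 there, proved by Lagrange multipliers in Appendix E, or by two separate estimates in Appendices B and C);
\item the convexity of $F$ across $1/4$, and its strict convexity on $[1/4,\infty)$;
\item a lemma on equality in Jensen's inequality for functions that are strictly convex only on a half-line (Lemma 2.3 there, proved in Appendix A);
\item the strict convexity of $F^{p/2}$ for $p>2$.
\end{enumerate}
A pointwise argument must handle both branches of $F$ together, since $J\phi$ may take values on both sides of $1/4$. In Section~\ref{sec:bound} we integrate before estimating, so only the number $s$ is compared with $1/4$. The first three ingredients are replaced by \eqref{eq:energy} and \eqref{eq:triangle}, and the fourth by H\"older's inequality. No convexity or differentiability of $F$ is used, and its formula comes out of the computation.

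\paragraph{Limits of the method}
The identity \eqref{eq:pointwise} depends on the determinant being quadratic, so the argument is confined to dimension two. For $1\le p<2$, H\"older's inequality points the wrong way. This range lies outside Theorem~\ref{thm:main}, and we make no claim about it.

\end{document}
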